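# Universal Curvature Identities of Real Special Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract**

We eliminate the three-index tensor from the curvature constraint of real special geometry and obtain an infinite hierarchy of identities for the Riemann tensor alone, valid in all dimensions. The vanishing of the Pontryagin forms is its one-loop level, and a supersymmetric matrix integral yields new identities at every higher loop order.

&nbsp;

The scalars of $n$ interacting linear multiplets [1] in four dimensions take values in a manifold whose metric is locally the Hessian of a real function. Bertolini, Ceresole, D'Auria and Ferrara [2] named this structure real special geometry and described it covariantly by a constraint on the curvature. In an orthonormal frame, and up to a conventional factor, the constraint reads

$$R_{abcd}=C_{acm}C_{bdm}-C_{adm}C_{bcm},\tag{1}$$

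with $C_{abc}$ totally symmetric. The same equation governs Hessian manifolds [3] and $N=4$ supersymmetric mechanics [4].

The tensor $C$ is not given together with the metric, so (1) becomes a test of a metric only after $C$ is eliminated. In two dimensions every metric is locally Hessian [5,6]. Amari and Armstrong [5] showed that (1) does not restrict $R$ for $n=3$, and found a quadratic and a cubic identity for $n=4$. They also proved that in every dimension the Pontryagin forms vanish:

$${\rm tr}\,\Omega^k=0,\qquad \Omega_{ab}=\tfrac12R_{abcd}\,\theta^c\theta^d .\tag{2}$$

Here $\theta^a$ are the vielbein one-forms, which we treat as anticommuting variables. They asked whether one can find all the curvature conditions that hold for all $n$. To our knowledge, (2) and its consequences are the only such conditions known.

In this letter we show that (2) is the first level of a hierarchy which does not terminate. By an *identity* we mean a linear combination of contractions of $R$'s and $\delta$'s, with constant coefficients and possibly with free indices, which vanishes by virtue of (1) for all $n$ and all $C$. Its *consequences* are obtained by multiplying by $R$'s and $\delta$'s, permuting and contracting indices, and taking linear combinations. A contraction is a graph with a four-valent vertex for each $R$ and a leg for each free index. Its *loop number* $g$ is the number of independent cycles. Our results are the following.

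**(A)** *Every identity with at most one loop, of any tensor type, is a consequence of (2).*

**(B)** *Let $B_{ab|c}=R_{abdc}\theta^d$ and*

$$U_{pqr}=B_{ab|c}\,(\Omega^p)_{aa'}(\Omega^q)_{bb'}(\Omega^r)_{cc'}\,B_{a'c'|b'} .\tag{3}$$

*Then (1) implies*

$$U_{p,q+1,r}=U_{q,p+1,r}\qquad (p,q,r\ge0,\quad p+q+r\ {\rm even}).\tag{4}$$

*Every two-loop identity which is a differential form is a consequence of (2) and (4). There is a curvature tensor on Euclidean $\mathbb R^{14}$ which satisfies (2) for all $k$ and violates the quintic identity $U_{111}=U_{021}$.*

**(C)** *For each $g\ge2$ there is $c_g>0$ with the following property. For all large $k$ with $k+g$ odd, there are at least $c_gk^{2g-2}$ identities with $g$ loops and degree $k$ in $R$, no nontrivial combination of which is a consequence of identities with fewer loops. They can be taken to be differential forms, of the type (16) below.*

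In particular, no list of bounded loop number, finite or infinite, generates all the identities.

We begin the derivation by translating the problem into graphs, in the spirit of [5,7]. Substituting (1) replaces each vertex $R$ by two trivalent vertices $C$ joined by an *inner* edge. We call this operation resolution. Four lines can be paired in three ways. The two independent ways of attaching them to $R$ correspond to the combinations of the three pairings whose coefficients add up to zero.

For large $n$, contractions satisfy no linear relations other than those due to the symmetries of the individual vertices [8]. (One sees this by assigning a different basis vector to each edge and leg.) Hence an expression is an identity exactly when every trivalent graph has total coefficient zero in its resolution. Resolution preserves connected components and their loop numbers, so it suffices to consider connected identities with definite $g$ and $k$. These have $2(k+1-g)$ legs.

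A *bridge* is an edge whose removal disconnects the graph. A bridge of a resolved graph is inner if it has an odd number of $C$'s on each side. Otherwise it was a bridge of the original graph. The original bridges can therefore be recognized after resolution, which acts as a tensor product of linear maps on the pieces between them. The kernel of such a product is generated by the kernels of its factors. Thus every identity is a consequence of bridgeless identities with no more loops.

We can now prove (A). A bridgeless tree is a single $R$, which satisfies no identity. A bridgeless one-loop graph is a ring in which each $R$ has two legs $a,b$. In terms of the matrices $(C_a)_{cd}=C_{acd}$, each factor in the ring is a combination of

$$[C_a,C_b]\qquad{\rm and}\qquad \{C_a,C_b\}-2C_{abm}C_m .\tag{5}$$

Suppose that factors of the second kind occur, and let $s$ be their largest number in one term. The resolved graphs with $s$ factors $C_{abm}C_m$ come only from those terms. Starting at such a factor and pairing consecutive $C_a$'s around the ring, one recovers the inner edges, so these graphs cannot cancel.

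An identity must therefore be a combination $w$ of orderings of the legs in ${\rm tr}(C_{a_1}\cdots C_{a_{2k}})$, antisymmetric in the positions $(12),(34),\dots$ We may take $w$ invariant under reversal and under the cyclic shift by two places. It is then an identity exactly when the shift by one place sends $w$ to $-w$. This makes $w$ antisymmetric in $(23),(45),\dots$ as well. So $w$ is totally antisymmetric, and the identity is a multiple of (2).

From here on all legs are contracted with $\theta$'s. By the Bianchi identity, an $R$ carrying three $\theta$'s vanishes and an $R$ carrying two is a multiple of $\Omega$. A connected form with $g\ge2$ therefore consists of a *core*, with trivalent vertices $B$ and four-valent vertices $R$, and a power of $\Omega$ on each edge of the core. Under (1) we have

$$\Omega=A^2,\qquad A_{ab}=C_{abc}\theta^c .\tag{6}$$

Likewise, a resolved graph consists of a trivalent core with a power of $A$ on each edge.

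To prove (B), let $x_1,x_2,x_3$ denote the action of $A$ on the three indices of a tensor. Distinct $x_h$ anticommute, and $X_h=x_h^2$ is the action of $\Omega$. Eq. (1) gives

$$B_{ab|c}=\big((x_1-x_2)C\big)_{abc},\qquad B_{ac|b}=\big((x_1-x_3)C\big)_{abc}.\tag{7}$$

The possible trivalent vertices thus form the plane $\Pi=\{\sum c_hx_h:\sum c_h=0\}$. Write $\langle\ ,\ \rangle$ for full contraction and put $F=X_1^pX_2^qX_3^r$. Since $A$ is symmetric,

$$U_{pqr}=\big\langle C,\;F\,(X_1+x_1x_2+x_2x_3+x_3x_1)\,C\big\rangle .\tag{8}$$

The operators $X_h$ are antisymmetric, while $x_hx_{h'}$ is symmetric for $h\neq h'$. For $p+q+r$ odd only the first term survives, and

$$U_{pqr}=T_{p+1,q,r},\qquad T_{pqr}=\langle C,X_1^pX_2^qX_3^rC\rangle .\tag{9}$$

As $T$ is symmetric in its three labels, (4) follows.

We next check that nothing else occurs for two-loop forms. If the graph has a bridge, its pieces have at most one loop and (A) applies. Otherwise the core is either a figure eight or a theta graph, that is, two vertices joined by three edges. The nonzero figure eights are

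$$R_{acbd}(\Omega^p)_{ab}(\Omega^q)_{cd}\quad(p,q\ {\rm even}),\qquad R_{abcd}(\Omega^p)_{ab}(\Omega^q)_{cd}\quad(p,q\ {\rm odd}).$$

The first cannot appear in an identity, because its resolution contains ${\rm tr}(C_m\Omega^p)\,{\rm tr}(C_m\Omega^q)$, which arises nowhere else. The second can be traded for theta graphs by using $(\Omega^q)_{ab}\,\partial_a\partial_b\,{\rm tr}\,\Omega^{p+1}=0$, where $\partial_a=\partial/\partial\theta^a$. This is a consequence of (2).

A theta graph has the form $\langle yC,Fy'C\rangle$ with $y,y'\in\Pi$, and there are two cases.

If $p+q+r$ is even, it is antisymmetric in $y,y'$. It is then a multiple of $U_{pqr}$, which is totally antisymmetric in its labels. For $p>q>r$, the resolution (8) contains the nonzero graph with $(2p+1,2q+1,2r)$ legs on its edges, and this graph determines $p,q,r$. There is no identity in this case.

If $p+q+r$ is odd, it is symmetric in $y,y'$. The symmetric product of $x_1-x_2$ and $x_1-x_3$, with its two cyclic images, is a basis of ${\rm Sym}^2\Pi$. So the theta graphs are spanned by the $U_{pqr}=U_{prq}$. The $T$'s in (9) are linearly independent for different unordered triples of labels, and (4) equates any two $U$'s with the same $T$. This proves completeness.

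For the example, let $[ab|cd]$, with four distinct indices, denote the curvature tensor whose nonzero two-forms are, up to antisymmetry,

$$\Omega_{ac}=\theta^b\theta^d,\quad \Omega_{ad}=\theta^b\theta^c,\quad \Omega_{bc}=\theta^a\theta^d,\quad \Omega_{bd}=\theta^a\theta^c .$$

These satisfy the Bianchi identity. Label a basis of $\mathbb R^{14}$ by $1,\dots,8,\alpha,\beta,\beta',\gamma,\gamma',\gamma''$ and take

$$R=[1\beta|\alpha\gamma]+[2\alpha|\beta'\gamma'']+[3\beta|4\beta']+[5\gamma|6\gamma']+[7\gamma'|8\gamma''] .\tag{10}$$

In ${\rm tr}\,\Omega^k$, two consecutive factors from the same block share a $\theta$ and give zero. The summed indices must therefore belong to two blocks, so they are Greek. Each factor then carries the numbered $\theta$'s of its block, and no block can be used twice. The blocks, joined by their common indices, form just three cycles, of lengths 3, 4 and 5. Odd traces vanish by antisymmetry, and the cycle of length 4 contains $\Omega_{\alpha\gamma}=0$. Hence (2) holds for all $k$.

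Now put the Greek $\theta$'s to zero. Only $\Omega_{\beta\beta'}=\theta^3\theta^4$, $\Omega_{\gamma\gamma'}=\theta^5\theta^6$ and $\Omega_{\gamma'\gamma''}=\theta^7\theta^8$ remain. In (3), $\theta^1$ and $\theta^2$ must then come from the two $B$'s, each of which has an index $\alpha$. So $U_{111}$ reduces to zero, whereas $U_{021}$ reduces to

$$B_{\alpha\gamma''|\beta'}\,(\Omega^2)_{\gamma''\gamma}\,\Omega_{\beta'\beta}\,B_{\alpha\beta|\gamma}=-\theta^1\theta^2\cdots\theta^8\neq0 .$$

This completes the proof of (B).

We come to (C). We first construct the identities, then find functionals which annihilate all consequences of lower loop orders, and finally compare dimensions. The construction uses the ribbon-graph expansion of a matrix integral in an external diagonal matrix [9] and the standard localization argument [10]. A related use of equivariantly closed matrix integrals, for associative algebras, is due to Barannikov [11].

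Fix $g\ge2$ and put $N=g+1$. Introduce "colours" $i,j,l=1,\dots,N$ and real parameters $t_i,z_i$, with the $z_i$ distinct. Set

$$t_{ij}=t_i-t_j,\qquad z_{ij}=z_i-z_j,\qquad u_{ij}=t_{ij}^2/z_{ij}.$$

Let $\psi^a$ be the $N\times N$ matrix with diagonal entries $t_i\theta^a$ and independent anticommuting off-diagonal entries $\chi^a_{ij}$. For an arbitrary curvature tensor define

$$J=\sum_{i<j}z_{ij}\chi^a_{ij}\chi^a_{ji},\qquad H=\tfrac14R_{acbd}\,{\rm tr}(\psi^a\psi^b\psi^c\psi^d),\qquad e^{W}=\frac{\int d\chi\,e^{J+H}}{\int d\chi\,e^{J}} .\tag{11}$$

These are finite-dimensional Berezin integrals. As a power series in $R$, $W$ is a sum of connected ribbon graphs with coloured faces. An edge between colours $i\neq j$ carries the propagator $\pm1/z_{ij}$.

Let $W_k(z,t)$ be the sum of the graphs with $k$ vertices and $g$ loops in which all $N$ colours occur. It is a combination of contractions of $R$ whose coefficients do not depend on $n$. A connected ribbon graph with $g$ loops has at most $g+1$ faces, with equality only if it is planar. The graphs in $W_k$ are therefore planar, and their faces have distinct colours.

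Now assume (1), and introduce the commuting quantities

$$D^m_{ij}=C_{mab}(\psi^a\psi^b)_{ij}=t_{ij}A_{mb}\chi^b_{ij}+C_{mab}(\chi^a\chi^b)_{ij}.\tag{12}$$

The trace of four $\psi$'s changes sign under a cyclic shift. Hence $H=\frac12{\rm tr}(D^mD^m)=H'+H''$, where

$$H'=\tfrac12\sum_{i\ne j}D^m_{ij}D^m_{ji},\qquad H''=\tfrac12\sum_iD^m_{ii}D^m_{ii}.$$

The first part is supersymmetric. To see this, put

$$Q=\tfrac13C_{abc}\,{\rm tr}(\psi^a\psi^b\psi^c),\qquad \delta=\sum_{i\neq j}D^m_{ij}\frac{\partial}{\partial\chi^m_{ij}} .\tag{13}$$

For $i\neq j$ we have $D^m_{ij}=\partial Q/\partial\chi^m_{ji}$, so $\delta Q=2H'$. Second derivatives of $Q$ are antisymmetric, so $\delta H'=0$ and $\delta$ has zero divergence. With $Z={\rm diag}(z_i)$, the symmetry of $C$ gives $\delta J={\rm tr}(Z[D^m,\psi^m])=0$. Therefore

$$\frac{d}{ds}\int d\chi\,e^{J+sH'}=\frac12\int d\chi\;\delta\big(Q\,e^{J+sH'}\big)=0 .\tag{14}$$

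Thus the connected graphs made only of vertices $H'$ add up to zero, at each order in $C$ and in $\theta$. The same is true when the colours are restricted to any subset. By inclusion–exclusion it is true for the graphs in which all colours occur.

Every remaining graph in the resolution of $W_k$ contains a vertex $H''$. Its inner edge has the same colour, hence the same face, on both sides. In a planar graph such an edge is a bridge. So only graphs with a bridge survive, and we show that their coefficients span a small space of functions.

There are finitely many coloured trivalent cores with $g$ loops. A core edge with equal colours on its two sides is a single inner edge and contributes no factor. Along a core edge between colours $i\ne j$, propagators alternate with inner edges, and by (12) each leg contributes $t_{ij}$. If this edge contains $\pi$ propagators, its factor is $\pm u_{ij}^{\pi}t_{ij}^{-s}$ with $s\in\{0,1,2\}$. The whole graph has $k+g-1$ propagators. Each coefficient is therefore a constant multiple of one of finitely many fixed functions, times a monomial of degree $k+g-1$ in the $u_{ij}$ of the core. Let $\mathcal B_k$ be the span of all these products, for all planar cores with a bridge.

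Removing the bridge leaves two planar graphs. The sets $S_1,S_2$ of colours adjacent to them have one colour in common, so $|S_1|+|S_2|=g+2$, and each has at least two elements. The $u_{ij}$ with $i,j$ in a set $S$ depend on $2|S|-2$ differences and are invariant under $(z,t)\to(\lambda^2z,\lambda t)$. At most $2|S|-3$ of them are algebraically independent. For the whole core the number is at most $2g-2$, and Hilbert's theorem on the growth of graded algebras gives

$$\dim\mathcal B_k=O(k^{2g-3}).\tag{15}$$

We have obtained the identities

$$\sum_s\lambda_s\,W_k(z^{(s)},t^{(s)})=0\qquad{\rm whenever}\qquad \sum_s\lambda_s\,\beta(z^{(s)},t^{(s)})=0\ \ \text{for all }\beta\in\mathcal B_k .\tag{16}$$

Here the sums run over any finite set of parameter values. The conditions on the numbers $\lambda_s$ involve neither $C$ nor $n$. By (15), the identities (16) form a subspace of codimension $O(k^{2g-3})$ in the span $\mathcal W_k$ of all the $W_k(z,t)$.

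Our second task is to recognize the consequences of lower identities, which we do without classifying those identities. Start from a triangle on the sphere and repeatedly add a vertex inside a face, joined to its three corners, until there are $N$ vertices. Let $G$ be the dual graph, with its edges oriented arbitrarily. It is trivalent, with $g$ loops and $N$ faces. It has no bridge and no edge with coinciding ends, and different edges separate different pairs of faces.

The graph $G$ has exactly two planar ribbon structures, which are mirror images. For $N=3$ this is clear, since $G$ is the theta graph. For $N\geq4$, $G$ is simple and 3-connected, and by Whitney's theorem [12] such a planar graph has a unique embedding in the sphere up to reflection.

Given a connected $g$-loop form $P$, keep the terms whose core is isomorphic to $G$ and sum over all identifications of the core with $G$. Write $X_e^p$ for $\Omega^p$ on the edge $e$. The result is a polynomial $m(P)$ in commuting variables $X_e$, with values in $\Pi_G=\bigotimes_v\Pi_v$, where $\Pi_v$ is the plane $\Pi$ at the vertex $v$.

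As before, $x_h$ inserts $A$ on the half-edge $h$, next to its vertex. Distinct $x_h$ anticommute, and $x_h^2=\pm X_e$ if $h$ belongs to $e$. Define

$$\Delta(X)=\prod_v\ \prod_{h<h'\ {\rm at}\ v}\big(x_h^2+x_{h'}^2\big).\tag{17}$$

We claim that *there is a number $L$, depending only on $G$, such that if $P$ is a consequence of identities with fewer loops, every monomial of $\Delta\,m(P)$ has some exponent smaller than $L$.*

In each summand of such a $P$, a connected lower identity is contracted with other factors so as to create at least one more loop. Cutting an edge of that loop outside the lower identity, we can write $P=E_{aa}$, where the matrix of forms $E_{ab}$ is a connected identity. Then $E_{ab}M_{ab}$ vanishes under (1) for every symmetric matrix $M$. We regard $M$ as a mark on an edge.

Let $m_{e,r,s}$ collect the terms with core $G$ in which the edge $e$ carries $\Omega^rM\Omega^s$. It is a $\Pi_G$-valued polynomial in the $X_f$ with $f\neq e$, and

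$$m(P)=\sum_{e,r,s}X_e^{r+s}\,m_{e,r,s}.\tag{18}$$

Treat the marked edge as two edges. Resolution of $m_{e,r,s}$ is then given by a matrix $\mu$, polynomial in the $X_f$ and independent of $r,s$. It maps $\Pi_G$ to combinations of graphs with zero or one extra $A$ on each edge.

A resolved graph determines $e,r,s$, because it has $2r$ or $2r+1$ legs before the mark and $2s$ or $2s+1$ after it. The only other terms that can produce the same graph contain an $R$ without legs, whose inner edge becomes an unmarked core edge without legs. Since $E_{ab}$ is an identity, $\mu(m_{e,r,s})$ can contain only graphs with such an edge. Hence each of its monomials omits some $X_f$ with $f\ne e$.

By (18), the claim follows if there is a polynomial matrix $\nu$, depending only on $G$ and $e$, with $\nu\mu=\Delta\cdot{\rm id}$. To construct it, order the vertices starting with the two ends of $e$, so that each further vertex is adjacent to an earlier one. Each $v$ then has a half-edge $h$ on an edge which meets no later vertex. For the first two vertices we use the two parts of $e$. Call the other half-edges $h',h''$. If $w$ involves only $v$ and later vertices, write

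$$w=(x_h-x_{h'})\,w_1+(x_{h'}-x_{h''})\,w_0 ,$$

where $w_0,w_1$ involve only later vertices. The part of $\mu(w)$ with an odd number of legs on the edge of $h$ is $x_h\mu(w_1)$, from which one reads off $\mu(w_1)$. Next,

$$(x_{h'}^2+x_{h''}^2)\,\mu(w_0)=(x_{h'}-x_{h''})\big[\mu(w)-(x_h-x_{h'})\mu(w_1)\big].\tag{19}$$

Going through the vertices in order, we recover all components of $w$ by polynomial operations, at the cost of at most one factor of (17) per vertex. This gives $\nu$ and proves the claim. We take $L\geq\deg\Delta$.

The last task is to apply this test to $W_k$. Expanding (11) with the help of the Bianchi identity gives

$$J+H=\sum_{i<j}\chi^a_{ij}\big(z_{ij}\delta_{ab}+t_{ij}^2\Omega_{ab}\big)\chi^b_{ji}+\sum_{i,j,l}t_i\,\theta^aR_{acbd}\,\chi^b_{ij}\chi^c_{jl}\chi^d_{li}+O(\chi^4).\tag{20}$$

The trivalent vertex with colours $i,j,l$ is $\theta^a(t_iR_{acbd}+t_jR_{adcb}+t_lR_{abdc})$. This is a nonzero element of $\Pi$ unless $t_i=t_j=t_l$. The core edges carry the inverse of the quadratic form in (20).

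Fix one planar structure and one colouring of $G$, and write $z_e,u_e$ for the $z_{ij},u_{ij}$ of the edge $e$. Its contribution to $m(W_k)$ is

$$b\sum_{|p|=k-2g+2}\ \prod_e(\epsilon_eu_eX_e)^{p_e}.\tag{21}$$

Here $|p|=\sum_ep_e$ and the $\epsilon_e$ are fixed signs. The factor $b\neq0$ is, up to a constant, the tensor product of the vertices divided by $\prod_ez_e$.

The other colourings are obtained by letting $\sigma\in S_N$ permute the pairs $(z_i,t_i)$. Transposing all $\psi^a$ preserves $H$ and reverses the sign of $J$. The mirror structure therefore contributes the same amount times $(-1)^{k+g-1}$, and for $k+g$ odd the two add.

Choose a linear form $\phi$ on $\Pi_G$ with $\phi(b)\neq0$. Consider the exponents $p$ with all $p_e\ge L$ and $|p|=k-2g+2+\deg\Delta$. Let $f_p(P)$ be $\phi$ applied to the coefficient of $X^p$ in $\Delta\,m(P)$. By the claim, $f_p$ annihilates all consequences of identities with fewer loops. On the other hand, (21) gives

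$$f_p(W_k)=\pm2\sum_{\sigma\in S_N}\sigma\big(b'u^p\big),\qquad b'=\phi(b)\,\Delta\big|_{X_e=\epsilon_e/u_e}.\tag{22}$$

The rational function $b'$ is nonzero, because $u_e\ne\pm u_f$ for distinct edges.

We must control cancellations in the sum over $\sigma$. Give the $t_i$ and $z_i$ positive weights which are linearly independent over $\mathbb Q$, decreasing in $i$ for the $t_i$ and increasing in $i$ for the $z_i$. Define the weight of a polynomial as the largest weight of its monomials, and extend it to quotients by subtraction. Number the edges and put $q_e=2^e$.

In the leading monomial of $\sigma(u^q)$, the exponent of $t_i$ is twice the sum of the $q_e$ over edges separating colour $i$ from a larger colour. The exponent of $z_i$ is minus the corresponding sum for smaller colours. Together they determine the edges of the face coloured $i$, and hence that face. The $N!$ functions $\sigma(u^q)$ thus have distinct weights, and the largest exceeds all the others by at least some $\eta>0$.

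Let $\varphi$ be a nonzero function which is a homogeneous polynomial of degree $d$ in the $u_e$. Clearing the denominator $\prod_{i<j}z_{ij}^d$ shows that the weight of $\sigma(b'\varphi)$ is at most $K(d+1)$ in absolute value, with $K$ independent of $d,\varphi,\sigma$. If $s\eta>2K(d+1)$, one term has strictly larger weight than the others, so

$$\sum_\sigma\sigma\big(b'u^{sq}\varphi\big)\neq0 .\tag{23}$$

For a small fixed $\varepsilon>0$ and all large $k$, we can satisfy this inequality with integers $s\ge L$ and $d\ge\varepsilon k$ such that $s|q|+d=k-2g+2+\deg\Delta$. The span of the functions (22) then has dimension at least that of the space of $\varphi$'s.

Finally, $2N-3=2g-1$ of the $u_e$ are algebraically independent. Number the faces of $G$ in the order of its construction and start with $u_{12}$. Each face $i\ge3$ is adjacent to two earlier faces $j,l$. The Jacobian of $(\log u_{ij},\log u_{il})$ with respect to the new variables $(t_i,z_i)$ is

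$$\frac{2}{t_{il}z_{ij}}-\frac{2}{t_{ij}z_{il}}\not\equiv0 ,$$

so each such face adds two independent functions.

It follows that the functionals $f_p$ have rank at least $\binom{d+2g-2}{2g-2}$ on $\mathcal W_k$. On the subspace of identities (16), their rank is at least

$$\binom{d+2g-2}{2g-2}-O(k^{2g-3})\ \ge\ c_g\,k^{2g-2}\tag{24}$$

for large $k$. Since the $f_p$ vanish on all consequences of identities with fewer loops, (C) is proved.

The hierarchy also constrains the scalar manifolds of five-dimensional Maxwell–Einstein supergravity [13], whose curvature differs from (1) by a term of constant curvature. Add one direction, labelled $0$, with $C_{0ab}=\lambda\delta_{ab}$, $C_{00a}=0$ and $C_{000}=\lambda$. The matrix $C_0$ is a multiple of the identity, so the extended tensor (1) has no component with an index $0$. Its other components are

$$C_{acm}C_{bdm}-C_{adm}C_{bcm}+\lambda^2(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}).\tag{25}$$

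Every connected identity therefore holds for (25). Being polynomial in $\lambda^2$, it holds for either sign of the added term.

Two questions remain open. We have classified the identities only up to one loop, and at two loops for differential forms. We do not know whether matrix integrals such as (11), with general diagonal entries, generate all the others. Moreover, for $g\geq3$ the independence in (C) is algebraic. It would be interesting to find, as in (10), Euclidean curvature tensors which satisfy all the identities with fewer than $g$ loops and violate one with $g$ loops.
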